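\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Huge A note on several linear forms}
\vskip1.2cm

{\bf 1. Diophantine exponents.}

Fix integers $n\ge2$ and $1\le m\le n-1$, and put $s=n-m$. Throughout,
$$L(\x)=x_0+x_1\theta_1+\dots+x_n\theta_n$$
is a real linear form such that
\begin{equation}\label{irr}
L(\x)\ne0\quad\text{for all non-zero }\x\in\Z^{n+1},
\end{equation}
and $P_1,\dots,P_m$ are real linear forms such that $L,P_1,\dots,P_m$ are linearly independent. We write $|\x|$ for the Euclidean norm and $|P(\x)|=\max_l|P_l(\x)|$. Our subject is the exponent
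$$\omega_{LP}=\sup\{\gamma:\ |L(\x)|\le|P(\x)|\,|\x|^{-\gamma}\text{ for infinitely many }\x\in\Z^{n+1}\}.$$

For a rational subspace $S\subset\R^{n+1}$ let $H(S)$ be the covolume of $S\cap\Z^{n+1}$, and let
$$D(S)=H(S)\max\{|L(\z)|:\ \z\in S,\ |\z|=1\}.$$
Put
$$\psi(t)=\min\{D(S):\ \dim S=s,\ H(S)\le t\},\qquad
\hat\omega_m=\sup\{\gamma:\ \limsup_{t\to\infty}t^\gamma\psi(t)<\infty\}.$$
If $m=n-1$, then $\psi(t)=\min_{0<|\x|\le t}|L(\x)|$. Thus $\hat\omega_{n-1}$ is the usual uniform exponent $\hat\omega\ge n$ of $L$, and replacing $\limsup$ by $\liminf$ gives the ordinary exponent $\omega$. In general $\hat\omega_m$ is the uniform exponent of approximation to $(1:\theta_1:\dots:\theta_n)$ by rational projective subspaces of dimension $m$ (pass from $S$ to $S^\perp$; cf.\ \cite{BL}).

For $\alpha\ge m+1$ define $g\ge1$ and $R_m(\alpha)$ by
\begin{equation}\label{R}
1+g+\dots+g^m=\alpha,\qquad R_m(\alpha)=1+\alpha g=1+g+\dots+g^{m+1},
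\end{equation}
and let $R_m(\infty)=\infty$. For instance,
$$R_m(m+1)=m+2,\qquad R_1(\alpha)=\alpha^2-\alpha+1,\qquad R_2(\alpha)=1+\alpha\,\frac{\sqrt{4\alpha-3}-1}{2}.$$
Here is our main result.

{\bf Theorem 1.} {\it Let $\alpha\ge m+1$ and $c>0$. Suppose that $\psi(t)\le ct^{-\alpha}$ for all large $t$. Then infinitely many $\x\in\Z^{n+1}$ satisfy
$$|L(\x)|\le Cc^{\kappa}\,|P(\x)|\,|\x|^{-R_m(\alpha)},$$
where $\kappa>1$ depends only on $m$ and $\alpha$, and $C$ only on $\alpha$ and the forms. For $\alpha=m+1$ and $c=1$ the conclusion holds without any hypothesis on $\psi$.}

In terms of exponents this gives the following.

{\bf Theorem 2.} {\it One has $\omega_{LP}\ge R_m(\max\{\hat\omega_m,m+1\})$. In particular, for $m=n-1$,
\begin{equation}\label{head}
\omega_{LP}\ge1+g+\dots+g^n,\quad\text{where}\quad1+g+\dots+g^{n-1}=\hat\omega,
\end{equation}
and for two linear forms in any number of variables $\omega_{LP}\ge\hat\omega_1^2-\hat\omega_1+1$.}

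The function $R_m$ is optimal for all $n$, $m$ and $\alpha$.

{\bf Theorem 3.} {\it Let $m+1\le\alpha<\infty$ and $R_m(\alpha)\le r\le\infty$.

{\rm(a)} If $m=n-1$, then for every $w\in[r-1,\infty]$ there are forms $L,P_1,\dots,P_m$ with $\hat\omega=\alpha$, $\omega_{LP}=r$ and $\omega=w$.

{\rm(b)} If $m\le n-2$, then there are forms with $\hat\omega_m=\alpha$, $\omega_{LP}=r$ and $\hat\omega=\infty$.}

Trivially $\omega_{LP}\le\omega+1$. So for $m=n-1$ the triples $(\hat\omega,\omega_{LP},\omega)$ with finite $\hat\omega$ are exactly those with
$$\hat\omega\ge n,\qquad R_{n-1}(\hat\omega)\le\omega_{LP}\le\omega+1.$$
Part (b) explains why we use $\hat\omega_m$ when $m\le n-2$: even $\hat\omega=\infty$ is then compatible with $\omega_{LP}=m+2$. For such $m$ the exponent $\hat\omega_m$ may also be smaller than $m+1$. We do not determine the least $\omega_{LP}$ for a prescribed $\hat\omega_m$ in that range.

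{\bf Corollary.} {\it Let $\theta$ be real and not algebraic of degree $\le2$, and let $\alpha\ge2$. If $\min_{0<|\x|\le t}|x_0+x_1\theta+x_2\theta^2|=O(t^{-\alpha})$, then
$$|\theta-\xi|\ll H(\xi)^{-(\alpha^2-\alpha+1)}$$
for infinitely many algebraic $\xi$ of degree $\le2$, where $H(\xi)$ is the naive height.}

Indeed, let $f(T)=x_0+x_1T+x_2T^2$ and apply Theorem 1 to $L=f(\theta)$, $P_1=f'(\theta)$. Each resulting $f\ne0$ has a root $\xi$ with $0<|\theta-\xi|\le2|f(\theta)/f'(\theta)|$ and $H(\xi)\ll|\x|$.

\medskip
{\bf 2. Some history.}

The unconditional case of Theorem 1, with exponent $m+2$, is due to Davenport and Schmidt. They treated $n=2$ in \cite{DS1} and the general case in \cite{DS2}, where they also showed that $m+2$ cannot be increased. Moshchevitin \cite{M} brought the uniform exponent into the problem. For two forms in three variables he proved $\omega_{LP}\ge\hat\omega^2-\hat\omega+1$, which is the case $n=2$ of Theorem 2. Theorem 1 extends this to any number of forms and variables. For $n=2$ it reaches the exponent $\alpha^2-\alpha+1$ itself, whereas \cite{M} gives every smaller exponent.

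Marnat and Moshchevitin \cite{MM} proved the optimal inequality $\omega\ge g\hat\omega$, with $g$ as in (\ref{head}). It had been conjectured by Schmidt and Summerer, and the case $n=2$ is Jarn\'{\i}k's \cite{J}. Since $\omega+1\ge\omega_{LP}$, the bound (\ref{head}) strengthens it: the approximations can be found with $|P(\x)|$ in the place of $|\x|$. We do not use the result of \cite{MM}. For recent work on the ordinary exponents of $(\theta,\theta^2)$ see \cite{SKTO}.

Like \cite{DS1,M}, we estimate a determinant formed from best approximations. Subspaces spanned by consecutive best approximations are used in a related way in \cite{MM} and by Nguyen, Po\"els and Roy \cite{NPR}. The additional device here is a norm that contracts the common kernel of the forms, by a factor fixed at a suitably extremal best approximation. The proof of Theorem 3 follows Roy's method of recursively constructed, almost orthogonal bases \cite{R}. A version of that method with angular constraints was developed, for a different problem, by Champagne and Roy \cite{CR}. Apart from Minkowski's theorem on successive minima, everything we need is proved below.

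\medskip
{\bf 3. Minimal subspaces.}

In Sections 3--5 implied constants depend only on $\alpha$ and the forms.

For $Q\ge1$ consider the Euclidean norm $\|\x\|_Q=(|\x|^2+Q^2L(\x)^2)^{1/2}$. Let $1\le\lambda_1(Q)\le\dots\le\lambda_{n+1}(Q)$ be the corresponding successive minima of $\Z^{n+1}$. In this norm $S\cap\Z^{n+1}$ has covolume $(H(S)^2+Q^2D(S)^2)^{1/2}$. Hence Minkowski's theorem gives
\begin{equation}\label{mink}
\lambda_1\cdots\lambda_{n+1}\asymp Q,\qquad
\lambda_1\cdots\lambda_s\asymp\min_{\dim S=s}\max\{H(S),QD(S)\}.
\end{equation}
The last minimum is $O(Q^{s/(n+1)})$, so $\psi(t)\to0$. Taking $Q=t^{1+\gamma}$ in (\ref{mink}) we also obtain
\begin{equation}\label{unif}
\frac1{1+\hat\omega_m}=\limsup_{Q\to\infty}\frac{\log(\lambda_1(Q)\cdots\lambda_s(Q))}{\log Q}.
\end{equation}

By (\ref{irr}) the step function $\psi$ is positive. So there are $s$-dimensional rational subspaces $S_1,S_2,\dots$, the {\it minimal subspaces}, such that $H_i=H(S_i)$ increases strictly to $\infty$, $D_i=D(S_i)$ decreases strictly to $0$, and
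$$\psi(t)=D_i\quad\text{for}\quad H_i\le t<H_{i+1}.$$
For $s=1$ they are the lines through the usual minimal points. Note that
\begin{equation}\label{onS}
|L(\z)|\le|\z|\,D_i/H_i\quad\text{for all }\z\in S_i.
\end{equation}

{\bf Lemma 1.} {\it For each $i\ge2$ there is a number $X_i$ with the following properties.

{\rm(a)} $1\le X_i\ll H_i$ and $X_i^{m+1}\ll1/D_{i-1}$.

{\rm(b)} $S_{i-1}$ is spanned by a set $E_i$ of $s$ integer points $\x$ with
$$|\x|\ll X_i,\qquad|L(\x)|\ll X_iD_{i-1}/H_i.$$

{\rm(c)} $S_i$ is spanned by integer points $\z_i=\z_{i,1},\z_{i,2},\dots,\z_{i,s}$ with
$$|\z_{i,l}|\ll X_i,\qquad\prod_{l=1}^s|\z_{i,l}|\ll H_i,\qquad|L(\z_i)|\gg|\z_i|\,D_i/H_i.$$}

Proof. Take $Q=H_i/D_{i-1}$ and $X_i=\lambda_s(Q)$. The finitely many $i$ with $Q<1$ affect only the constants. If $H(S)<H_i$, then $D(S)\ge D_{i-1}$. So the minimum in (\ref{mink}) equals $H_i$, and both $S_{i-1}$ and $S_i$ attain it. Thus $X_i\le\lambda_1\cdots\lambda_s\asymp H_i$ and $X_i^{m+1}\le\lambda_{s+1}\cdots\lambda_{n+1}\asymp Q/H_i$. This is (a).

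For either of these two subspaces, the successive minima $\mu_l$ of its lattice of integer points satisfy $\mu_l\ge\lambda_l$ and $\mu_1\cdots\mu_s\asymp H_i$. Hence $\mu_l\asymp\lambda_l\le X_i$. Points realizing these minima give (b) and the first two estimates of (c).

Finally, $|\z_{i,1}\wedge\dots\wedge\z_{i,s}|\ge H_i\gg\prod_l|\z_{i,l}|$. By Cramer's rule, unit vectors of $S_i$ have bounded coordinates in the basis $\z_{i,l}/|\z_{i,l}|$. So $D_i/H_i\ll\max_l|L(\z_{i,l})|/|\z_{i,l}|$, and we number the points so that the maximum occurs at $l=1$. $\Box$

For $0<\delta\le1$ put
$$N(\uu)=|P(\uu)|+\delta|\uu|.$$

{\bf Lemma 2.} {\it Let $\y_0,\dots,\y_t$ be linearly independent integer points spanning a subspace $W$. For $1\le l\le t$ let $\uu_l\in\ker L$ be such that $\uu_l-\y_l\in{\rm span}(\y_0,\dots,\y_{l-1})$. Then, uniformly in $\delta$,
$$\delta^sD(W)\ll|L(\y_0)|\,N(\uu_1)\cdots N(\uu_t).$$}

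Proof. The vectors $\uu_l$ form a basis of $W\cap\ker L$. The distance from $\y_0$ to this subspace is $|L(\y_0)|H(W)/D(W)$. As
$$H(W)\le|\y_0\wedge\dots\wedge\y_t|=|\y_0\wedge\uu_1\wedge\dots\wedge\uu_t|,$$
we get $D(W)\le|L(\y_0)|\,|\uu_1\wedge\dots\wedge\uu_t|$.

The common kernel $V$ of $L,P_1,\dots,P_m$ has dimension $s$. Let $A$ be the linear map of $\ker L$ that multiplies $V$ by $\delta$ and is the identity on the orthogonal complement of $V$. Then $|A\uu|\ll N(\uu)$, and $A$ multiplies $t$-dimensional volumes by at least $\delta^s$. It remains to apply Hadamard's inequality to $A\uu_1,\dots,A\uu_t$. $\Box$

\medskip
{\bf 4. The main estimate.}

Under the hypotheses of Theorem 1 we have
\begin{equation}\label{Xa}
X_i^\alpha\ll c/D_{i-1}\quad\text{for all large }i.
\end{equation}
Indeed, the bound for $\psi$ gives $D_{i-1}\le cH_i^{-\alpha}$, and $X_i\ll H_i$. For $\alpha=m+1$ and $c=1$, the estimate (\ref{Xa}) is part of Lemma 1(a).

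Put $r=R_m(\alpha)$, $\gamma_0=0$ and $\gamma_k=(1+g+\dots+g^{k-1})/\alpha$. By (\ref{R}),
\begin{equation}\label{gam}
0=\gamma_0<\gamma_1<\dots<\gamma_{m+1}=1,\qquad1+(r-1)\gamma_k=\alpha\gamma_{k+1}.
\end{equation}
In this section and the next we suppose that, for some $\eps>0$,
\begin{equation}\label{bad}
|P(\x)|\le\eps|L(\x)|\,|\x|^r\quad\text{for all but finitely many }\x\in\Z^{n+1}.
\end{equation}
Our aim is a lower bound for $\eps$. Write
$$[\x,\z]=\x-\frac{L(\x)}{L(\z)}\,\z\in\ker L,\qquad\delta_i=\min\{1,\ \eps X_i^rD_i/H_i\}.$$

{\bf Lemma 3.} {\it Let $i$ be large and $0<\delta\le\min\{1,2\delta_i\}$. Then for $2\le l\le s$ and $\x\in E_i$,
\begin{equation}\label{first}
N([\z_{i,l},\z_i])\ll\delta_i|\z_{i,l}|,\qquad N([\x,\z_i])\ll\delta_iX_iD_{i-1}/D_i.
\end{equation}
Suppose further that either

$\bullet$ $\uu=[\x,\z_i]$ with $\x\in E_i$, and $\Delta=D_i$; or

$\bullet$ $\uu=[\x,\x']$ with $\x,\x'\in E_i$, $|L(\x)|\le|L(\x')|$, and $\Delta=D_{i-1}$.

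\noindent Then for $1\le k\le m$,
\begin{equation}\label{main}
N(\uu)\ll\eps^{\gamma_k}c^{\gamma_{k+1}}\,\frac{D_{i-1}^{\,1-\gamma_{k+1}}}{\Delta^{1-\gamma_k}}.
\end{equation}}

Proof. At the points of Lemma 1 we have $0<|L|\ll D_{i-1}$. So for large $i$ none of them is an exception in (\ref{bad}). Their lengths are $O(X_i)$, and therefore any two of them satisfy
\begin{equation}\label{pair}
|P([\x,\z])|\ll\eps X_i^r|L(\x)|.
\end{equation}
We also have the trivial bound $|P([\x,\z])|\ll|[\x,\z]|$.

By (\ref{onS}) and Lemma 1(c), $|[\z_{i,l},\z_i]|\ll|\z_{i,l}|$. The two bounds for $P$, together with (\ref{onS}), give $|P([\z_{i,l},\z_i])|\ll\delta_i|\z_{i,l}|$. This proves the first estimate in (\ref{first}).

Now let $\uu$ and $\Delta$ be as in either case. Lemma 1 and (\ref{pair}) give
$$|\uu|\ll\frac{X_iD_{i-1}}\Delta,\qquad|P(\uu)|\ll\eps X_i^r\,\frac{X_iD_{i-1}}{H_i}.$$
Since $\delta\le2\delta_i$ and $\Delta\ge D_i$, it follows that
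$$N(\uu)\ll\frac{X_iD_{i-1}}\Delta\,\min\Big\{1,\ \frac{\eps X_i^r\Delta}{H_i}\Big\}.$$
For $\Delta=D_i$ this is the second estimate in (\ref{first}). As $H_i\gg X_i$ and $0\le\gamma_k\le1$, the minimum is $\ll(\eps X_i^{r-1}\Delta)^{\gamma_k}$. So by (\ref{gam}),
$$N(\uu)\ll\eps^{\gamma_k}X_i^{\alpha\gamma_{k+1}}D_{i-1}\Delta^{\gamma_k-1},$$
and (\ref{Xa}) yields (\ref{main}). $\Box$

\medskip
{\bf 5. Proof of Theorem 1.}

The subspaces $\sum_{i\ge h}S_i$ decrease with $h$, so from some $h=i_0$ on they equal a fixed rational subspace $W$. Write $\dim W=s+p$, where $1\le p\le m+1$. After increasing $i_0$ we may assume that Lemma 3 applies to all $i\ge i_0$, and that there are infinitely many $j$ with
\begin{equation}\label{rec}
\delta_j\le2\delta_i\quad\text{for}\quad i_0\le i\le j.
\end{equation}
Indeed, if $\liminf\delta_i=0$, take the indices at which $\delta_j$ reaches a new minimum. If $\liminf\delta_i=\delta^*>0$, arrange that $\delta_i\ge\frac23\delta^*$ for $i\ge i_0$, and take $j$ with $\delta_j\le\frac43\delta^*$.

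Take a large $j$ satisfying (\ref{rec}), and define $N$ with $\delta=\delta_j$. We extend $\z_{j,1},\dots,\z_{j,s}$ to a basis of $W$ by going backwards. Run through the sets $E_j,E_{j-1},\dots,E_{i_0+1}$ in this order, and through each set in order of decreasing $|L|$. Keep a point whenever it is independent of $S_j$ and the points already kept. This gives points $\x_0,\dots,\x_{p-1}$, with $\x_k$ taken from $E_{i(k)}$, say. Here $i(0)=j$, because $S_{j-1}\ne S_j$. Put
$$\Delta_0=D_j,\qquad\Delta_{k+1}=D_{i(k)-1}\quad(0\le k<p).$$
For every fixed $h\ge i_0$ we have $S_h+\dots+S_j=W$ once $j$ is large, and then $i(p-1)>h$. Hence $\Delta_p\to0$ as $j\to\infty$.

If $\x_k$ is the first point kept from $E_{i(k)}$, put $\uu_k=[\x_k,\z_{i(k)}]$. In this case the preceding points span a subspace containing $S_{i(k)}$, and $D_{i(k)}\ge\Delta_k$. Otherwise put $\uu_k=[\x_k,\x_{k-1}]$; in this case $D_{i(k)-1}=\Delta_k$. In both cases (\ref{rec}) allows us to apply (\ref{main}), which gives
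$$N(\uu_k)\ll\eps^{\gamma_k}c^{\gamma_{k+1}}\,\frac{\Delta_{k+1}^{1-\gamma_{k+1}}}{\Delta_k^{1-\gamma_k}}\qquad(1\le k<p).$$
For the remaining vectors we use (\ref{first}) with $i=j$. Together with (\ref{Xa}), (\ref{onS}) and Lemma 1(c) it gives
$$N(\uu_0)\ll\delta\,c^{\gamma_1}\frac{\Delta_1^{1-\gamma_1}}{\Delta_0},\qquad
|L(\z_j)|\prod_{l=2}^sN([\z_{j,l},\z_j])\ll\delta^{s-1}\Delta_0.$$
Now apply Lemma 2 to $\z_{j,1},\dots,\z_{j,s},\x_0,\dots,\x_{p-1}$. The factor $\delta^s$ cancels and the product telescopes:
$$D(W)\ll\eps^{\gamma_0+\dots+\gamma_{p-1}}\,c^{\gamma_1+\dots+\gamma_p}\,\Delta_p^{1-\gamma_p}.$$
The left side is positive and independent of $j$, while $\Delta_p\to0$. So $\gamma_p=1$, that is, $p=m+1$ and $W=\R^{n+1}$. Then $D(W)\ge1$, and we conclude that
$$\eps\gg c^{-\kappa},\qquad\kappa=1+\frac1{\gamma_1+\dots+\gamma_m}.$$
Thus (\ref{bad}) is false for $\eps=(Cc^\kappa)^{-1}$ with $C$ large enough. This proves Theorem 1. Theorem 2 follows by letting $\alpha$ increase to $\hat\omega_m$ if $\hat\omega_m>m+1$, and by taking $\alpha=m+1$ otherwise. $\Box$

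\medskip
{\bf 6. Sequences of bases.}

Let $\ee_0,\dots,\ee_n$ be the standard basis of $\Z^{n+1}$. We consider bases $B_\nu=(\y^\nu,\x_1^\nu,\dots,\x_n^\nu)$ of $\Z^{n+1}$, $\nu\ge0$, in which each $\x_l^\nu$ carries a number $a_l^\nu\ge0$, its {\it level}. For a point $\x$ of level $a$ we write $\bar\x=e^{-a}\x$. We start from $B_0=(\ee_0,\dots,\ee_n)$ with all levels $0$, and put $b_0=0$.

The $\nu$-th {\it move} selects an index $j$ and raises its level from $b_\nu=a_j^{\nu-1}$ to $b_\nu'=a_j^\nu$. It sets
\begin{equation}\label{move}
\y^\nu=\x_j^{\nu-1},\qquad\x_j^\nu\in\y^{\nu-1}+\Z\x_1^{\nu-1}+\dots+\Z\x_n^{\nu-1},
\end{equation}
and leaves the other points and levels unchanged. So $B_\nu$ is again a basis. We require that every index is selected infinitely often and that, with a constant $K\ge1$,
\begin{equation}\label{gap}
b_\nu'\ge\max\{b_\nu,b_{\nu-1}\}+\nu+K,
\end{equation}
\begin{equation}\label{frame}
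|\bar\x_l^\nu-\ee_l|\le\frac1{4n}\qquad(1\le l\le n).
\end{equation}
Then all levels tend to infinity, and $|\y^\nu|\asymp e^{b_\nu}$. Put
$$\sigma_\nu=a_1^\nu+\dots+a_n^\nu,\qquad q_\nu=\sigma_\nu+b_\nu.$$
We have $q_{\nu+1}=\sigma_\nu+b_{\nu+1}'\ge q_\nu+\nu+1$.

Let $L_\nu$ be the linear form that vanishes at $\x_1^\nu,\dots,\x_n^\nu$ and has $L_\nu(\ee_0)=1$. By (\ref{frame}),
$$|L_\nu(\y^\nu)|=|\det(\ee_0,\x_1^\nu,\dots,\x_n^\nu)|^{-1}\asymp e^{-\sigma_\nu}.$$
The form $L_\nu-L_{\nu-1}$ vanishes at $\ee_0$ and at $\bar\x_l^{\nu-1}$ for $l\ne j$. Its absolute value at $\bar\x_j^{\nu-1}$ is $\asymp e^{-q_\nu}$. So its norm is $O(e^{-q_\nu})$, and by summation
\begin{equation}\label{conv}
\|L_\nu-L_{\mu-1}\|\ll e^{-q_\mu}\qquad(1\le\mu\le\nu).
\end{equation}
This estimate uses only the first $\nu$ moves, and its constant depends only on $n$. Let $L=\lim L_\nu$.

{\bf Lemma 4.} {\it The form $L$ satisfies (\ref{irr}). For large $\nu$ we have $|L(\y^\nu)|\asymp e^{-\sigma_\nu}$, and for $q_\nu\le q\le q_{\nu+1}$ the numbers $\log\lambda_l(e^q)$ are, up to order and bounded errors,
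\begin{equation}\label{list}
a_1^\nu,\ \dots,\ a_n^\nu,\ q-\sigma_\nu.
\end{equation}
Moreover, for any $P_1,\dots,P_m$ as in Section 1,
\begin{equation}\label{exps}
\omega=\limsup_{\nu\to\infty}\frac{\sigma_\nu}{b_\nu},\qquad
\omega_{LP}=\limsup_{\nu\to\infty}\frac1{b_\nu}\log\frac{|P(\y^\nu)|}{|L(\y^\nu)|}.
\end{equation}}

Proof. By (\ref{conv}), $\|L-L_\nu\|\ll e^{-q_{\nu+1}}$. Hence $|L(\x_l^\nu)|\ll e^{a_l^\nu-q_{\nu+1}}$ and $L(\y^\nu)=L_\nu(\y^\nu)+o(e^{-\sigma_\nu})$. For $Q=e^q$ with $q_\nu\le q\le q_{\nu+1}$ this gives
$$\|\x_l^\nu\|_Q\asymp e^{a_l^\nu},\qquad\|\y^\nu\|_Q\asymp e^{q-\sigma_\nu}.$$
The product of these norms has the order $Q$ of the covolume of $\Z^{n+1}$. So Cramer's rule and Hadamard's inequality show that
\begin{equation}\label{orth}
\x=\sum_{\z\in B_\nu}t_\z\z\quad\Longrightarrow\quad\|t_\z\z\|_Q\ll\|\x\|_Q\ \text{ for each }\z\in B_\nu.
\end{equation}
This proves the assertion on successive minima. In particular $\lambda_1(Q)\to\infty$, which gives (\ref{irr}).

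Clearly $\omega_{LP}$ is at least the second upper limit in (\ref{exps}). Let $\gamma>1$ exceed that limit, and let $\x$ be a large integer point. We claim that $|P(\x)|\ll|L(\x)|\,|\x|^\gamma$. This is trivial if $|L(\x)|\ge1$. Otherwise apply (\ref{orth}) with $Q=|\x|/|L(\x)|$, for which $\nu$ is large. Whenever $t_\z\ne0$ we get $|\z|\ll|\x|$ and $|t_\z L(\z)|\ll|L(\x)|$. Each $\z\in B_\nu$ equals $\y^\mu$ for some $\mu\ge\nu$, so $|P(\z)|\le|L(\z)|\,|\z|^\gamma$. Summing over $\z$ proves the claim.

Thus $\omega_{LP}\le\gamma$. Since $\omega_{LP}>1$ by Theorem 2, the second formula in (\ref{exps}) follows. The same argument with $|\x|$ in place of $|P(\x)|$ computes $\omega+1$ and gives the first formula. $\Box$

\medskip
{\bf 7. Proof of Theorem 3.}

In case (b) put $w=\infty$. With $g$ as in (\ref{R}) we have $w\ge r-1\ge\alpha g$. So we can choose numbers $\beta_k>g_k>1$ with $g_k\to g$ and $\beta_k\to w/\alpha$. Write $\beta_k=\rho_kg_k^{l_k+1}$, where $1<\rho_k\le g_k$ and $l_k\ge0$ is an integer.

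{\it The levels.} Call the $m$ indices $s+1,\dots,n$ {\it plain}. The first $m$ moves raise their levels to $h,hg_1,\dots,hg_1^{m-1}$, with $h$ large. The remaining moves are grouped in stages $k=1,2,\dots$. In stage $k$ the {\it active} indices are the plain ones and the index $j_k\in\{1,\dots,s\}$ congruent to $k$ modulo $s$. The stage has four parts and depends on a large integer $M_k$.

(i) Raise the level of $j_k$ to $g_k$ times the largest level.

(ii) Repeat $(m+1)M_k+m$ times: raise the least active level to $g_k$ times the largest level. These moves run cyclically through the active indices. Let $\z_k$ be the last point of index $j_k$ so created, and $A_k$ its level. At the end the plain levels are $A_kg_k,\dots,A_kg_k^m$.

(iii) Multiply these $m$ levels by $\rho_k$, one at a time, in the order listed.

(iv) Repeat $l_k$ times: raise the least plain level to $g_k$ times the largest level. At the end the plain levels are $\beta_kA_k,\ \beta_kA_kg_k,\ \dots,\ \beta_kA_kg_k^{m-1}$.

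The ratio $b_\nu'/\max\{b_\nu,b_{\nu-1}\}$ is at least $g_k$ in (i), (ii), (iv), and equals $\rho_k$ in (iii). During (ii) the levels grow geometrically, so $A_k$ is exponential in $M_k$, while the number of moves is linear in $M_k$. Hence a large $M_k$ secures (\ref{gap}) in parts (iii), (iv) of stage $k$ and in parts (i), (ii) of stage $k+1$, whatever $M_{k+1}$ is. A large $h$ does the same at the start. We also require $A_k\ge k(k+K)$.

The point $\z_k$ becomes $\y^\mu$ at move (i) of stage $k+s$. For this $\mu$ put $\Sigma_k=\sigma_\mu$, so that $q_\mu=\Sigma_k+A_k$. If $s=1$, then $\Sigma_k=(\alpha+o(1))\beta_kA_k$. If $s\ge2$, then $\Sigma_k\ge\beta_kA_k$ and $\beta_k\to\infty$. In both cases
\begin{equation}\label{w}
\Sigma_k/A_k\to w.
\end{equation}
Put
$$\eta_k=\min\{e^{(r-1)A_k-\Sigma_k},\ e^{-A_k/k}\},$$
omitting the first entry if $r=\infty$. Then $e^{-\Sigma_k-A_k}=o(\eta_k)$. Since $\eta_k$ is known before $M_{k+s}$ is chosen, we may also require $\eta_{k+s}\le\eta_k/(k+1)$.

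{\it The points.} At every move except those creating $\z_{s+1},\z_{s+2},\dots$ we take
$$\x_j^\nu=\y^{\nu-1}+\lfloor e^{b_\nu'-b_\nu}\rfloor\,\x_j^{\nu-1}.$$
By (\ref{gap}), $|\bar\x_j^\nu-\bar\x_j^{\nu-1}|\le4e^{-\nu-K}$.

Suppose now that move $\nu$ creates $\z_{k+s}$. Put $\uu_k=\bar\x_n^{\nu-1}$. The vector
$$e^{A_{k+s}}\big(\bar\z_k-L_{\nu-1}(\bar\z_k)\ee_0+\eta_k\uu_k\big)$$
lies in $\ker L_{\nu-1}$. Round its coordinates in the basis $\x_1^{\nu-1},\dots,\x_n^{\nu-1}$ to integers and add $\y^{\nu-1}$. The result has the shape (\ref{move}), and we take it as $\z_{k+s}$. These two operations change the vector by $O(e^{A_{k+s}/g_{k+s}})$. With $\mu$ as above we have $L_{\mu-1}(\z_k)=0$, so $|L_{\nu-1}(\bar\z_k)|\ll e^{-\Sigma_k-A_k}$ by (\ref{conv}). Therefore, if $M_{k+s}$ is large enough,
\begin{equation}\label{land}
\bar\z_{k+s}=\bar\z_k+\eta_k\uu_k+O(e^{-\Sigma_k-A_k}).
\end{equation}
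In particular $|\bar\z_{k+s}-\bar\z_k|\ll e^{-A_k/k}\le e^{-k-K}$.

Thus each new normalized point is close to an earlier one of the same index. All the displacements add up to $O(e^{-K})$, with a constant depending only on $n$. For $K$ large this proves (\ref{frame}) by induction, and Lemma 4 provides the form $L$.

{\it The forms $P_l$.} By (\ref{land}) the limits $\vv_k=\lim_{t\to\infty}\bar\z_{k+ts}$ exist, and
\begin{equation}\label{v}
\vv_k=\bar\z_k+\eta_k(\uu_k+o(1)).
\end{equation}
They depend only on $k$ modulo $s$. They lie in $\ker L$, because $|L(\bar\z_k)|\asymp e^{-\Sigma_k-A_k}$. The vectors $\vv_1,\dots,\vv_s,\uu_k$ are within $1/(4n)$ of $\ee_1,\dots,\ee_s,\ee_n$. So $V={\rm span}(\vv_1,\dots,\vv_s)$ has dimension $s$, and ${\rm dist}(\uu_k,V)\asymp1$.

Choose $P_1,\dots,P_m$ so that $L,P_1,\dots,P_m$ is a basis of the space of forms vanishing on $V$. By (\ref{v}),
$$|L(\bar\z_k)|+|P(\bar\z_k)|\asymp{\rm dist}(\bar\z_k,V)\asymp\eta_k.$$
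The first term is $o(\eta_k)$, so $|P(\z_k)|\asymp\eta_ke^{A_k}$. By (\ref{w}) and $w\ge r-1$,
\begin{equation}\label{rz}
\frac1{A_k}\log\frac{|P(\z_k)|}{|L(\z_k)|}=\min\Big\{r,\ 1+\frac{\Sigma_k}{A_k}\Big\}+o(1)\longrightarrow r.
\end{equation}

{\it The exponents.} Let move $\nu$ belong to stage $k$, where $k\to\infty$, and let $h_\nu$ be the least active level after this move. Then $h_\nu\ge\beta_{k-1}A_{k-1}$. If $s\ge2$, there are $s-1$ inactive levels, and they are at most $A_{k-1}=o(h_\nu)$.

After a move in (i) or (ii), consecutive active levels have ratios $g+o(1)$. Hence
\begin{equation}\label{reg}
\sigma_\nu=(\alpha+o(1))h_\nu,\qquad b_\nu<h_\nu<b_{\nu+1}'.
\end{equation}
In (ii) we also have $h_\nu=(g+o(1))b_\nu$, so $\sigma_\nu/b_\nu\to\alpha g$. After a move in (iii) or (iv) we have $h_\nu=A_k<b_\nu$, and the $l$-th smallest plain level is at most $g_k^lb_\nu$. So $\sigma_\nu/b_\nu\le\alpha+o(1)$.

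Thus, whenever $\y^\nu$ is not one of the points $\z_k$,
$$\frac1{b_\nu}\log\frac{|P(\y^\nu)|}{|L(\y^\nu)|}\le1+\frac{\sigma_\nu}{b_\nu}+o(1)\le R_m(\alpha)+o(1).$$
Together with (\ref{exps}), (\ref{w}) and (\ref{rz}), this gives $\omega=w$ and $\omega_{LP}=r$.

For $q_\nu\le q\le q_{\nu+1}$ let $f(q)$ be the sum of the $s$ least numbers in (\ref{list}). On this interval $q-\sigma_\nu$ runs from $b_\nu$ to $b_{\nu+1}'$, so $f$ is continuous at every $q_\nu$. After a move in (iii) or (iv), $f$ is constant on the interval, and $f(q)/q$ decreases. After a move in (i) or (ii), $f$ has slope $1$ up to $q=\sigma_\nu+h_\nu$ and slope $0$ afterwards. The maximum of $f(q)/q$ on the interval is attained at that point, and by (\ref{reg}) it equals $1/(1+\alpha)+o(1)$. Now (\ref{unif}) and Lemma 4 give $\hat\omega_m=\alpha$.

Finally let $s\ge2$. For $q_\nu\le q\le q_{\nu+1}$, with $\nu$ in stage $k$, we have $\log\lambda_1(e^q)\le A_{k-1}+O(1)=o(q)$. Formula (\ref{unif}) for one-dimensional subspaces gives $\hat\omega=\infty$. $\Box$

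\begin{thebibliography}{99}

\bibitem{BL} Y. Bugeaud, M. Laurent, {\it On transfer inequalities in Diophantine approximation, II}, Math. Z. 265 (2010), 249--262.

\bibitem{CR} J. Champagne, D. Roy, {\it Diophantine approximation with constraints}, Acta Arith. (2023); arXiv:2210.10504.

\bibitem{DS1} H. Davenport, W. M. Schmidt, {\it Approximation to real numbers by quadratic irrationals}, Acta Arith. 13 (1967), 169--176.

\bibitem{DS2} H. Davenport, W. M. Schmidt, {\it A theorem on linear forms}, Acta Arith. 14 (1968), 209--223.

\bibitem{J} V. Jarn\'{\i}k, {\it Contribution \`a la th\'eorie des approximations diophantiennes lin\'eaires et homog\`enes}, Czechoslovak Math. J. 4 (1954), 330--353.

\bibitem{MM} A. Marnat, N. G. Moshchevitin, {\it An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation}, Mathematika 66 (2020), 818--854; arXiv:1802.03081.

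\bibitem{M} Moshchevitin, {\it A note on two linear forms}, arXiv:1303.6093.

\bibitem{NPR} N. A. V. Nguyen, A. Po\"els, D. Roy, {\it A transference principle for simultaneous rational approximation}, J. Th\'eor. Nombres Bordeaux 32 (2020), 387--402; arXiv:1908.11777.

\bibitem{R} D. Roy, {\it On Schmidt and Summerer parametric geometry of numbers}, Ann. of Math. 182 (2015), 739--786.

\bibitem{SKTO} N. Shynarbek, S. Kadyrov, M. A. Tahir, A. Orynbassar, {\it The joint spectrum of three exponents in degree two}, arXiv:2612.50223.

\end{thebibliography}
\end{document}
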